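\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\pol}{\mathrm{pol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Schur polynomials and matrix-valued orthogonal polynomials]
{Schur polynomials of a corner and matrix-valued orthogonal polynomials for $\SU(n+1)\times\SU(n+1)$}
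\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koelink, van Pruijssen and Rom\'an that turns the spherical functions of a suitable multiplicity free $K$-type into matrix-valued orthogonal polynomials in several variables.

In Part 1 we obtain the polynomials from one triangularity lemma, and their differential equations from Taylor's formula. We also correct the hypothesis that controls the total degree.

In Part 2 we treat the symmetric powers $S^k(\bbC^{n+1})$ for the group $\SU(n+1)$. The hypotheses follow from the Pieri rule. The spherical functions that determine the weight are given by Schur polynomials of an $n\times n$ corner of the group element. This implies the generalized Koornwinder formula, and expresses the triangular matrix in it by Kostka numbers. For $k=1$ the weight is a Bezoutian, and two of its coefficients show that it is irreducible for $n\ge2$.
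\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}
The zonal spherical functions of a compact symmetric pair $(U,K)$ of rank $n$ are orthogonal polynomials in $n$ variables. Vretare \cite{Vr} derived this from the way they multiply. When the trivial representation of $K$ is replaced by a larger one, the spherical functions take values in matrices, and one hopes for matrix-valued polynomials. Early examples are due to Koornwinder \cite{Koo} for $\SU(2)\times\SU(2)$ and to Gr\"unbaum, Pacharoni and Tirao \cite{GPT} for the projective plane. Heckman and van Pruijssen \cite{HvP} settled rank one, and van Pruijssen \cite{vP} found families of higher rank.

Koelink, van Pruijssen and Rom\'an \cite{KPR} proved a general theorem under three conditions on the branching rules. They applied it to $\SU(n+1)\times\SU(n+1)$ and the representations $S^k(\bbC^{n+1})$ of the diagonal. Their argument uses radial parts of invariant operators, the divisors of a spherical variety, and explicit Clebsch--Gordan embeddings.

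Later work has enlarged the class of examples. Pezzini and van Pruijssen \cite{PvP} use spherical varieties to obtain the polynomials for a wide class of multiplicity free systems. Koelink and Liu \cite{KL} treat type $BC_2$ by means of the radial part of the Casimir operator. For $n=2$ and $k=1$, van Pruijssen \cite{vP2} identifies the spherical functions with eigenfunctions of Cherednik operators. Our purpose is to prove the results of \cite{KPR} with textbook representation theory only.

\subsection{Results}
The main theorem of \cite{KPR} is Theorem 3.8 there, together with its complement on differential operators in \S3.2 and its application to $\SU(n+1)$. It says that the spherical functions of a fixed type factor as $\Phi_d=\Phi_0Q_d(\phi)$, $d\in\bbN_0^n$. The $Q_d$ are matrix-valued polynomials of total degree $|d|$ in the fundamental zonal spherical functions. They are orthogonal for a matrix weight built from $\Phi_0$, and they are characterized as joint eigenfunctions of commuting differential operators.

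In Part 1 we prove these statements as Proposition \ref{prop:free} and Theorems \ref{thm:orth} and \ref{thm:diff}. We need neither radial parts nor the inverse of $\Phi_0$, and the centralizer $M$ plays no role. One hypothesis has to be corrected. The third condition of \cite{KPR} is imposed on the minimal weights only, whereas the proof there uses it for all weights. The first form does not imply the second, and with the first form the assertion about total degrees is false, see Remark \ref{rk:G2}. We use the second form for the assertions about degrees, and prove all other assertions without a third condition.

In Part 2 the Pieri rule replaces the spherical varieties. The explicit results on $\Phi_0$ then follow from a single formula, Theorem \ref{thm:corner}. The minimal spherical functions are labeled by the partitions $\lambda$ in an $n\times k$ rectangle, and they satisfy
\[
\langle v^{\otimes k},\Phi_{b_\lambda}(1,g^{-1})\,v^{\otimes k}\rangle=\frac{s_\lambda(g_v)}{s_\lambda(1^n)} .
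\]
Here $v$ is a unit vector, $g_v$ is the compression of $g$ to $v^\perp$, and $s_\lambda$ is a Schur polynomial. The generalized Koornwinder formula \cite[Thm.~6.7]{KPR} becomes the expansion of a product of elementary symmetric polynomials in Schur polynomials. In particular we find the triangular matrix in that formula, which \cite{KPR} leaves uncomputed for $n\geq2$. We also prove the formulas for the scalar weight and for the matrix weight with $k=1$, the irreducibility of the latter, and the existence of an operator of order one. The low-dimensional tables of \cite[\S8]{KPR}, obtained by computer algebra, are not recomputed.

Several ingredients are borrowed. The triangularity argument is that of \cite{Vr,HvP}, and the non-vanishing of the Cartan component is the Borel--Weil argument of \cite{vP,KPR}. The spectrum in Section \ref{sec:branching} was determined in \cite{vP}. The use of Taylor's formula is standard in the algebraic theory of differential operators \cite[\S16.8]{EGA}, and the left-hand side above is a covariant symbol in the sense of Berezin \cite{Ber}. The test for irreducibility comes from \cite{KR,TZ}, and \cite{KPR} also applies it to coefficients of the weight. We have not found Theorem \ref{thm:corner}, or the resulting formula for the triangular matrix, in the literature.

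\subsection{Outlook}
Theorem \ref{thm:Phi0} makes the weight explicit for every $k$. It may help to decide irreducibility for $k\ge2$, which we do not address. It would also be interesting to have a formula like Theorem \ref{thm:corner} for the spherical functions of positive degree.

\part{The general construction}

\section{Matrix-valued spherical functions}

Let $(G,H)$ be a complex symmetric pair of rank $n$, with $G$ connected and semisimple and $H$ connected. Let $(U,K)$ be its compact form. We identify regular functions on $G$ with their restrictions to $U$, which are the linear combinations of matrix coefficients. Inner products are invariant under the compact group and conjugate linear in the first argument.

Write $(\pi_\kappa,V_\kappa)$ for the irreducible representation of $G$ with highest weight $\kappa$, and $\le$ for the dominance order. We use three standard facts, see e.g.\ \cite{Kn}.
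\begin{itemize}
\item Only finitely many dominant weights lie below a given one.
\item Every highest weight in $V_\zeta\otimes V_\kappa$ is $\kappa+\eta$ for a weight $\eta$ of $V_\zeta$. The product of the two highest weight vectors generates the only summand with highest weight $\kappa+\zeta$.
\item The center of $U(\lag)$ acts on different $V_\kappa$ by different characters.
\end{itemize}

Fix an irreducible representation $(\pi,V_\mu)$ of $H$. Let $P^+(\mu)$ be the set of $\kappa$ for which $V_\kappa$ contains $V_\mu$. Let $E^\mu$ be the space of regular maps $F\colon G\to\End(V_\mu)$ with $F(h_1gh_2)=\pi(h_1)F(g)\pi(h_2)$ for $h_1,h_2\in H$.

\begin{condition}\label{cond:1}
No $V_\kappa$ contains $V_\mu$ more than once.
\end{condition}

For $\kappa\in P^+(\mu)$ choose an isometric $H$-map $j_\kappa\colon V_\mu\to V_\kappa$ and put $\Phi_\kappa(g)=j_\kappa^*\pi_\kappa(g)j_\kappa$. By the Peter--Weyl theorem and Schur orthogonality, these spherical functions form a basis of $E^\mu$, and
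\begin{equation}\label{eq:schur}
\int_U\tr\bigl(\Phi_\kappa(u)^*\Phi_{\kappa'}(u)\bigr)\,du=\delta_{\kappa,\kappa'}\frac{(\dim V_\mu)^2}{\dim V_\kappa}.
\end{equation}

Condition \ref{cond:1} always holds for $\mu=0$. As in \cite{KPR}, we assume that the monoid $P^+(0)$ has free generators $\zeta_1,\dots,\zeta_n$. For simply connected $G$ this follows from the Cartan--Helgason theorem \cite[Thm.~8.49]{Kn}. Let $\phi=(\phi_1,\dots,\phi_n)$ be the corresponding zonal spherical functions. For $d\in\bbN_0^n$ put $\zeta_d=\sum d_i\zeta_i$ and $|d|=\sum d_i$.

\begin{condition}\label{cond:2}
There are $b_1,\dots,b_N\in P^+(\mu)$ such that every $\kappa\in P^+(\mu)$ equals $b_j+\zeta_d$ for exactly one pair $(j,d)$.
\end{condition}

In that case we put $\deg\kappa=|d|$. We number the $b_j$ so that $b_i<b_j$ implies $i<j$.

\begin{condition}\label{cond:3}
If $\kappa\in P^+(\mu)$, if $\eta$ is a weight of some $V_{\zeta_i}$, and if $\kappa+\eta\in P^+(\mu)$, then $\deg(\kappa+\eta)\le\deg\kappa+1$.
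\end{condition}

Conditions \ref{cond:1} and \ref{cond:2} are in force throughout Part 1. Condition \ref{cond:3} is assumed only where we say so.

\section{Matrix-valued orthogonal polynomials}

\begin{lemma}\label{lem:product}
Let $\kappa\in P^+(\mu)$. Then $\phi_i\Phi_\kappa$ is a linear combination of the $\Phi_{\kappa+\eta}$, where $\eta$ is a weight of $V_{\zeta_i}$ and $\kappa+\eta\in P^+(\mu)$. Moreover $\kappa+\zeta_i\in P^+(\mu)$, and $\Phi_{\kappa+\zeta_i}$ has a positive coefficient.
\end{lemma}

\begin{proof}
Let $v\in V_{\zeta_i}$ be an $H$-fixed unit vector, and put $Jw=v\otimes j_\kappa w$ for $w\in V_\mu$. Then $\phi_i\Phi_\kappa=J^*(\pi_{\zeta_i}\otimes\pi_\kappa)J$. Split the tensor product into orthogonal irreducible summands. The component of $J$ in a summand $V_{\kappa'}$ is either zero or of the form $c\,j_{\kappa'}$, and then it contributes $|c|^2\Phi_{\kappa'}$.

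Let $y\in V_{\zeta_i}$ and $y'\in V_\kappa$ be highest weight vectors, and let $w\neq0$. We have
\[
\langle y\otimes y',g\,Jw\rangle=\langle y,gv\rangle\,\langle y',g\,j_\kappa w\rangle .
\]
Both factors are non-zero regular functions of $g$, because the representations are irreducible. As $G$ is connected, their product is non-zero. So $J$ has a non-zero component in $V_{\kappa+\zeta_i}$.
\end{proof}

Write $\Phi_d$ for the row $(\Phi_{b_1+\zeta_d},\dots,\Phi_{b_N+\zeta_d})$, and let $x=(x_1,\dots,x_n)$.

\begin{proposition}\label{prop:free}
The $\phi_i$ are algebraically independent and generate $E^0$. The map $q\mapsto\Phi_0\,q(\phi)$ is a bijection $\bbC^N[x]\to E^\mu$. Hence there are unique $Q_d\in\End(\bbC^N)[x]$ with
\[
\Phi_d=\Phi_0\,Q_d(\phi).
\]
The coefficient of $x^d$ in $Q_d$ is upper triangular and invertible. Under Condition \ref{cond:3}, $Q_d$ has total degree $|d|$, and for every $r$ the $Q_d$ with $|d|\le r$ form a basis of the right $\End(\bbC^N)$-module of matrix polynomials of degree at most $r$.
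\end{proposition}

\begin{proof}
Repeated use of Lemma \ref{lem:product} gives
\begin{equation}\label{eq:triangular}
\phi^d\Phi_{b_j}=c\,\Phi_{b_j+\zeta_d}+\sum_{\kappa<b_j+\zeta_d}c_\kappa\Phi_\kappa,\qquad c>0 .
\end{equation}
This system is triangular, with finitely many indices below each index. So the $\phi^d\Phi_{b_j}$ form a basis of $E^\mu$, and the inverse system is triangular too. This gives the bijection and the statement on the coefficient of $x^d$. The case $\mu=0$ gives the statement on $E^0$.

Under Condition \ref{cond:3}, every $\kappa$ that occurs in \eqref{eq:triangular} has $\deg\kappa\le|d|$. Thus the independent functions $\phi^d\Phi_{b_j}$ with $|d|\le r$ lie in the span of the $\Phi_\kappa$ with $\deg\kappa\le r$. The two families have the same number of elements, so they have the same span. This means that the columns of the $Q_d$ with $|d|\le r$ form a basis of the vector polynomials of degree at most $r$.
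\end{proof}

\begin{remark}\label{rk:G2}
In \cite[Cond.~3.2]{KPR} the inequality of Condition \ref{cond:3} is required only for $\deg\kappa=0$. The general inequality is then stated as a consequence and used in the proofs. It is not a consequence.

Take $G=G_2\times G_2$, let $H$ be the diagonal, and let $\mu=0$. Then $P^+(0)$ is the monoid of dominant weights of $G_2$, and the zonal spherical functions are the normalized characters. Let $\varpi_1,\varpi_2$ be the highest weights of the representations of dimension $7$ and $14$. All dominant weights of these two representations lie in $\{0,\varpi_1,\varpi_2\}$, so the conditions of \cite{KPR} hold. However, $V_{\varpi_2}\otimes V_{\varpi_2}$ contains $V_{3\varpi_1}$. Hence $x_2^2$ is not in the span of the $Q_d$ with $|d|\le2$, contrary to \cite[Prop.~3.5]{KPR}. The application to $\SU(n+1)$ is not affected.
\end{remark}

\subsection{Orthogonality}
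The function $\tr(\Phi_{b_i}^*\Phi_{b_j})$ on $U$ is a $K$-biinvariant combination of matrix coefficients, so it lies in $E^0$. Define $W_\pol\in\End(\bbC^N)[x]$ by
\[
W_\pol(\phi(u))_{i,j}=\tr\bigl(\Phi_{b_i}(u)^*\Phi_{b_j}(u)\bigr),\qquad u\in U.
\]
Passing to the dual representation is an automorphism of $P^+(0)$, so it permutes the generators, say by $i\mapsto i^*$. Then $\overline{\phi_i}=\phi_{i^*}$ on $U$, and $\phi(U)$ is a compact subset of the real form $X=\{x\mid\overline{x_i}=x_{i^*}\}\cong\bbR^n$. We give $X$ the Lebesgue measure $dx=|dx_1\wedge\dots\wedge dx_n|$.

The scalar weight $w(x)\,dx$ is the image under $\phi$ of the normalized Haar measure of $U$. To see that this image has a density, recall that $U=KA_cK$ for an $n$-dimensional torus $A_c$. For $K$-biinvariant $f$ one has $\int_Uf\,du=c_1\int_{A_c}f\,|\delta|\,da$, where $\delta$ is a product of sines of restricted roots \cite[Prop.~X.1.19]{Hel}. The $\phi_i$ are algebraically independent Laurent polynomials on $A_c$, so their Jacobian $\mathcal J$ is non-zero almost everywhere. Changing variables gives $w(x)=c_1\sum_{\phi(a)=x}|\delta(a)/\mathcal J(a)|$.

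\begin{theorem}\label{thm:orth}
The matrix $W_\pol$ is positive definite almost everywhere on $\phi(U)=\phi(A_c)$, and
\[
\int_{\phi(U)}Q_d(x)^*\,W_\pol(x)\,Q_{d'}(x)\,w(x)\,dx
=\delta_{d,d'}\diag\left(\frac{(\dim V_\mu)^2}{\dim V_{b_j+\zeta_d}}\right)_{j=1}^N .
\]
Under Condition \ref{cond:3}, the $Q_d$ are therefore a family of matrix-valued orthogonal polynomials in the sense of \cite{KPR}. They satisfy $x_iQ_d=\sum_{d'}Q_{d'}A^d_{d',i}$ with constant matrices $A^d_{d',i}$, where $|d'|-|d|\in\{-1,0,1\}$.
\end{theorem}

\begin{proof}
The integral formula is \eqref{eq:schur} with $\Phi_d=\Phi_0Q_d(\phi)$ substituted. On $\phi(U)$ the matrix $W_\pol$ is a Gram matrix, hence positive semidefinite. Suppose that $\det W_\pol$ is the zero polynomial. Then $W_\pol\,q=0$ for some non-zero $q\in\bbC^N[x]$, so $\Phi_0q(\phi)$ has norm zero. This contradicts Proposition \ref{prop:free}.

Under Condition \ref{cond:3}, multiplication by $\phi_i$ raises the degree by at most one. So does its adjoint, which is multiplication by $\phi_{i^*}$. The recurrence follows.
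\end{proof}

\subsection{Differential operators}
Let $D\in U(\lag)^\lah$ act on functions as a left-invariant differential operator. The map $\pi_\kappa(D)j_\kappa$ is $H$-equivariant, so it is a multiple of $j_\kappa$. Hence $D\Phi_\kappa$ is a multiple of $\Phi_\kappa$, and $D$ preserves $E^\mu$. By Proposition \ref{prop:free} we can define a linear operator $\widetilde D$ on $\bbC^N[x]$ by
\[
D\bigl(\Phi_0\,q(\phi)\bigr)=\Phi_0\,(\widetilde Dq)(\phi).
\]
It acts on matrices column by column. We say that $D$ has \emph{order at most $r$ on $E^\mu$} if $(DF)(u)=0$ whenever $F\in E^\mu$ and its derivatives up to order $r$ vanish at $u\in U$. This certainly holds if $D$ has degree at most $r$ in $U(\lag)$.

\begin{theorem}\label{thm:diff}
The operators $\widetilde D$ form a commutative algebra. Their joint eigenfunctions in $\bbC^N[x]$ are exactly the multiples of the columns of the $Q_d$. If $D$ has order at most $r$ on $E^\mu$, then
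\[
\widetilde D=\sum_{|\alpha|\le r}P_\alpha(x)\,\partial_x^\alpha,\qquad P_\alpha\in\End(\bbC^N)[x].
\]
Under Condition \ref{cond:3}, $P_\alpha$ has total degree at most $|\alpha|$.
\end{theorem}

\begin{proof}
All $D$ are diagonal in the basis $(\Phi_\kappa)$, and the center of $U(\lag)$ already separates the $\kappa$. This proves the first two statements. For $\alpha\in\bbN_0^n$ put
\begin{equation}\label{eq:P}
P_\alpha(x)=\frac1{\alpha!}\sum_{\beta\le\alpha}\binom\alpha\beta(-x)^{\alpha-\beta}\,\widetilde D(x^\beta I),
\end{equation}
where $\beta\le\alpha$ is meant componentwise. For a fixed point $y$, the matrix $P_\alpha(y)$ is the value at $x=y$ of $\widetilde D\bigl((x-y)^\alpha I/\alpha!\bigr)$. Applying $\widetilde D$ to the Taylor expansion of $q$ at $y$ therefore gives $\widetilde Dq=\sum_\alpha P_\alpha\partial^\alpha q$.

Let $|\alpha|>r$, let $u\in U$, and take $y=\phi(u)$. The derivatives of $\Phi_0\,(\phi-y)^\alpha$ up to order $r$ vanish at $u$. Hence $\Phi_0(u)P_\alpha(\phi(u))=0$. This holds for all $u$, so $P_\alpha=0$ by Proposition \ref{prop:free}. Under Condition \ref{cond:3}, the same proposition shows that $\widetilde D$ does not raise degrees. Then \eqref{eq:P} gives the bound on the degree of $P_\alpha$.
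\end{proof}

\part{The group case $\SU(n+1)$}

From now on $m=n+1$, $U=\SU(m)\times\SU(m)$, and $K\cong\SU(m)$ is the diagonal. We take $V_\mu=S^k(\bbC^m)$ with $k\in\bbN_0$, and write $v^k=v^{\otimes k}$. As in \cite[Ch.~I]{Mac}, $e_j$ and $s_\lambda$ are the elementary symmetric and Schur polynomials, and $\lambda'$ is the conjugate partition. The value of a symmetric polynomial at a matrix is its value at the eigenvalues.

\section{The branching rule and the zonal spherical functions}\label{sec:branching}

For weakly decreasing $\lambda\in\bbZ^m$, let $(\pi_\lambda,V_\lambda)$ be the irreducible representation of $\U(m)$ with highest weight $\lambda$. Put $\omega_j=(1^j,0^{m-j})$ for $0\le j\le m$. The irreducible representations of $U$ are the spaces $\Hom(V_\lambda,V_\nu)$, with action
\[
(g_1,g_2)A=\pi_\nu(g_1)A\,\pi_\lambda(g_2)^{-1}.
\]
We use opposite Borel subgroups in the two factors. The highest weight is then $(\nu,-\lambda)$, which we record as the pair $(\nu,\lambda)$. Each of $\nu$ and $\lambda$ matters only modulo $\omega_m$.

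\begin{theorem}\label{thm:conditions}
Conditions \ref{cond:1}, \ref{cond:2} and \ref{cond:3} hold, with $\zeta_i=(\omega_i,\omega_i)$. The minimal weights are
\[
b_\lambda=\bigl((k,\lambda_1,\dots,\lambda_n),(\lambda_1,\dots,\lambda_n,0)\bigr),\qquad
\lambda\in\Lambda=\{k\ge\lambda_1\ge\dots\ge\lambda_n\ge0\}.
\]
Thus all results of Part 1 apply, with $N=\binom{n+k}{k}$.
\end{theorem}

\begin{proof}
We have $\Hom_K(V_\mu,\Hom(V_\lambda,V_\nu))=\Hom_K(V_\mu\otimes V_\lambda,V_\nu)$. The Pieri rule \cite[I.(5.16)]{Mac} says that $V_\mu\otimes V_\lambda$ is the sum, without repetition, of the $V_\nu$ with
\begin{equation}\label{eq:pieri}
\nu_1\ge\lambda_1\ge\nu_2\ge\dots\ge\nu_m\ge\lambda_m,\qquad|\nu|=|\lambda|+k .
\end{equation}
These $\nu$ have equal size, so the $V_\nu$ remain inequivalent on $\SU(m)$. Hence Condition \ref{cond:1} holds, and $P^+(\mu)$ is the set of solutions of \eqref{eq:pieri} modulo $(\omega_m,\omega_m)$.

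Such a class is given by its gaps $\tau_j=\nu_{j+1}-\lambda_{j+1}$ for $0\le j\le n$ and $d_i=\lambda_i-\nu_{i+1}$ for $1\le i\le n$. These are arbitrary non-negative integers with $\sum\tau_j=k$, and
\[
(\nu,\lambda)=\sum_{j=0}^n\tau_j(\omega_{j+1},\omega_j)+\sum_{i=1}^nd_i(\omega_i,\omega_i).
\]
For $k=0$ this identifies the $\zeta_i$. In general it gives Condition \ref{cond:2}, and the pairs with $d=0$ are the $b_\lambda$. Adding up all the gaps gives
\[
\deg(\nu,\lambda)=\nu_1-\lambda_m-k .
\]
A weight of $V_{\zeta_i}=\End(\bigwedge^i\bbC^m)$ adds to each of $\nu$ and $\lambda$ a vector with $i$ ones and $m-i$ zeros. This preserves $|\nu|-|\lambda|$ and raises $\nu_1-\lambda_m$ by at most one, which is Condition \ref{cond:3}.
\end{proof}

The $K$-fixed vector of $\End(V_\lambda)$ is the identity. So the zonal spherical functions are the normalized characters of $g_1g_2^{-1}$, and for $k=0$ the $Q_d$ express these characters in the fundamental ones. In particular $\phi_i(g_1,g_2)=\binom mi^{-1}e_i(g_1g_2^{-1})$. Let $y_1,\dots,y_m$ be the eigenvalues of $g_1g_2^{-1}$ and let $x=\phi(g_1,g_2)$. We write
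\[
E(z)=\prod_{l=1}^m(1+zy_l)=\sum_{i=0}^me_iz^i,\qquad e_0=e_m=1,\quad e_i=\binom mix_i\quad(1\le i\le n).
\]
Let $e_j^{(l)}$ be the $j$-th elementary symmetric polynomial in the $y_r$ with $r\ne l$. Put $\Delta=\prod_{l<r}(y_l-y_r)$, and let $P(x)=\Delta^2$ be the discriminant.

\begin{proposition}\label{prop:scalar}
The scalar weight is $w(x)=(2\pi)^{-n}\prod_{i=1}^n\binom mi\cdot|P(x)|^{1/2}$. Its support $\phi(U)$ is the closure of the connected component of $0$ in $\{x\in X\mid P(x)\ne0\}$.
\end{proposition}

\begin{proof}
Write $y_l=\exp(\sqrt{-1}\,\theta_l)$. By Weyl's integration formula, the eigenvalues have distribution $(2\pi)^{-n}(m!)^{-1}|\Delta|^2\,d\theta_1\cdots d\theta_n$. The Jacobian of the elementary symmetric polynomials in $m$ independent variables $y_l$ is $\pm\Delta$. Using $\log y_1,\dots,\log y_n,\log e_m$ as coordinates, we get $|de_1\wedge\dots\wedge de_n|=|\Delta|\,d\theta_1\cdots d\theta_n$ on $e_m=1$. The map $y\mapsto x$ is $m!$-to-one where $\Delta\neq0$, and the formula for $w$ follows.

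For $x\in X$ we have $\overline{e_i}=e_{m-i}$, so the zeros of $E$ are symmetric in the unit circle. A simple zero on the circle therefore stays on it under a small change of $x$. So the set where $E$ has $m$ distinct zeros on the circle is open and closed in $\{P\ne0\}$. This set is the image of an open alcove, hence connected and dense in $\phi(U)$. It contains $0$, where $E(z)=1+z^m$.
\end{proof}

\section{The matrix weight}

\subsection{The minimal spherical functions}
For $g\in\SU(m)$ and a unit vector $v\in\bbC^m$, let $g_v\in\End(v^\perp)$ be the compression of $g$ to $v^\perp$. In an orthonormal basis ending with $v$, this is the upper left $n\times n$ corner of $g$.

\begin{theorem}\label{thm:corner}
For $\lambda\in\Lambda$ we have
\[
\langle v^k,\Phi_{b_\lambda}(1,g^{-1})\,v^k\rangle=\frac{s_\lambda(g_v)}{s_\lambda(1^n)} .
\]
\end{theorem}

\begin{proof}
Put $\nu=(k,\lambda_1,\dots,\lambda_n)$. The embedding $j\colon V_\mu\to\Hom(V_\lambda,V_\nu)$ is equivariant for all of $\U(m)$, because $|\nu|=|\lambda|+k$. With $A=j(v^k)$, the left-hand side equals $\tr(A^*A\,\pi_\lambda(g))$.

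Take weights with respect to an orthonormal basis ending with $v$. Split $V_\lambda=V'\oplus V''$ according to whether the last coordinate of the weight is zero or positive. The map $A$ adds $k$ to this coordinate, and no weight of $V_\nu$ has a coordinate larger than $\nu_1=k$. Hence $AV''=0$.

The group $\U(v^\perp)$ fixes $v^k$, so it commutes with $A$. It acts irreducibly on $V'$, whose character is $s_\lambda(y_1,\dots,y_n,0)=s_\lambda(y_1,\dots,y_n)$. By Schur's lemma, $A^*A$ is a constant $c$ times the orthogonal projection onto $V'$.

The representation $\pi_\lambda$ is polynomial, so it extends multiplicatively to all $m\times m$ matrices. The projection onto $V'$ is $\pi_\lambda(\Pi)$ with $\Pi=\diag(1,\dots,1,0)$. Therefore
\[
\tr(A^*A\,\pi_\lambda(g))=c\,s_\lambda(\Pi g)=c\,s_\lambda(g_v).
\]
Setting $g=1$ gives $c=1/s_\lambda(1^n)$.
\end{proof}

\subsection{Calculation of $\Phi_0$}
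The torus $A_c$ consists of the elements $a=(t,t^{-1})$ with $t=\diag(t_1,\dots,t_m)\in\SU(m)$. Put $y=t^2$. The weights of $V_\mu$ are the $\sigma\in\bbN_0^m$ with $|\sigma|=k$, each with multiplicity one. The operator $\Phi_{b_\lambda}(a)=\pi(t)\Phi_{b_\lambda}(1,y^{-1})$ commutes with the diagonal torus of $K$, so it is diagonal in a weight basis. We list its diagonal entries in column $\lambda$ of an $N\times N$ matrix, again denoted by $\Phi_0(a)$. Then
\[
W_\pol(\phi(a))=\Phi_0(a)^*\Phi_0(a).
\]

Introduce the linear forms $u_j=\sum_{l=1}^me_j^{(l)}p_l$ in variables $p_1,\dots,p_m$, with $u_j=0$ unless $0\le j\le n$. Write $[p^\sigma]$ for the coefficient of $p^\sigma$, and $\binom k\sigma$ for the multinomial coefficient. We use two classical identities \cite[I.(3.5), I.6]{Mac}. For $\lambda,\xi\in\Lambda$, and in $n$ variables,
\begin{equation}\label{eq:classical}
s_\lambda=\det\bigl(e_{\lambda'_r-r+s}\bigr)_{r,s=1}^k,\qquad
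e_{\xi'_1}\cdots e_{\xi'_k}=\sum_{\lambda\in\Lambda}K_{\lambda'\xi'}\,s_\lambda .
\end{equation}
The Kostka number $K_{\lambda'\xi'}$ vanishes unless $|\lambda|=|\xi|$ and $\lambda\le\xi$, and it equals $1$ for $\lambda=\xi$.

\begin{theorem}\label{thm:Phi0}
For every $k$ we have
\begin{equation}\label{eq:Phi0}
\Phi_0(a)_{\sigma,\lambda}=\frac{t^\sigma}{\binom k\sigma s_\lambda(1^n)}\;[p^\sigma]\det\bigl(u_{\lambda'_r-r+s}\bigr)_{r,s=1}^k .
\end{equation}
For $k=1$ this is the matrix $g_a=\bigl(\binom nj^{-1}t_l\,e_j^{(l)}\bigr)_{1\le l\le m,\ 0\le j\le n}$. For general $k$, let
\[
S^k(g_a)_{\sigma,\xi}=[p^\sigma]\prod_{r=1}^k\Bigl(\sum_{l=1}^m(g_a)_{l,\xi'_r}\,p_l\Bigr)
\]
be the matrix of the $k$-th symmetric power of $g_a$ in the monomial bases. Then
\begin{equation}\label{eq:koornwinder}
\Phi_0(a)\,C=\diag\Bigl(\tbinom k\sigma^{-1}\Bigr)\,S^k(g_a),\qquad
C_{\lambda,\xi}=\frac{K_{\lambda'\xi'}\,s_\lambda(1^n)}{\prod_{r=1}^k\binom n{\xi'_r}},
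\end{equation}
and $C$ is upper triangular and invertible.
\end{theorem}

\begin{proof}
Let $v$ be a unit vector and put $p_l=|v_l|^2$. The component of $v^k$ of weight $\sigma$ has squared norm $\binom k\sigma p^\sigma$. So Theorem \ref{thm:corner} reads
\begin{equation}\label{eq:symbol}
\sum_\sigma\binom k\sigma t^{-\sigma}\,\Phi_0(a)_{\sigma,\lambda}\,p^\sigma=\frac{s_\lambda(y_v)}{s_\lambda(1^n)} .
\end{equation}
A corner minor is a diagonal entry of the adjugate matrix, so
\[
\det(1+zy_v)=\langle v,\operatorname{adj}(1+zy)\,v\rangle=\sum_lp_l\prod_{r\ne l}(1+zy_r).
\]
That is, $e_j(y_v)=u_j$. Substitute this in the two identities \eqref{eq:classical}, and use \eqref{eq:symbol} for $s_\lambda(y_v)$. We obtain identities between homogeneous polynomials of degree $k$ in $p$. They hold on the simplex $\sum p_l=1$, hence for all $p$. Comparing coefficients of $p^\sigma$ gives \eqref{eq:Phi0} and \eqref{eq:koornwinder}.
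\end{proof}

The formula for $g_a$ is \cite[Thm.~6.14]{KPR}, and \eqref{eq:koornwinder} is \cite[Thm.~6.7]{KPR} in the monomial bases. Since $\Phi_0(a)$ is invertible for almost all $a$, our $C$ is the matrix called $C(\Gamma)$ there. For $n=1$ we have $C=I$, which is Koornwinder's case \cite[Prop.~3.2]{Koo}.

\subsection{The weight for $k=1$}
Index rows and columns by $0,\dots,n$ and put $R=\diag\bigl(\binom nj\bigr)$. By Theorem \ref{thm:Phi0},
\[
W_\pol=R^{-1}BR^{-1},\qquad B_{i,j}=\sum_{l=1}^m\overline{e_i^{(l)}}\,e_j^{(l)} .
\]

\begin{theorem}\label{thm:weight}
With the convention $e_r=0$ for $r>m$, we have
\[
B_{n-i,j}=\sum_{s=0}^{\min(i,j)}(i+j+1-2s)\,e_{i+j+1-s}\,e_s .
\]
\end{theorem}

\begin{proof}
Since $|y_l|=1$ and $\prod y_l=1$, we have $\overline{e_{n-i}^{(l)}}=y_le_i^{(l)}$. Partial fractions give a Bezoutian as generating function:
\begin{align*}
\sum_{i,j}B_{n-i,j}\,z_1^iz_2^j&=\sum_l\frac{y_l\,E(z_1)E(z_2)}{(1+z_1y_l)(1+z_2y_l)}
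=\frac{z_1E'(z_1)E(z_2)-z_2E'(z_2)E(z_1)}{z_1-z_2}\\
&=\sum_{r>s}(r-s)\,e_re_s\,\frac{z_1^rz_2^s-z_1^sz_2^r}{z_1-z_2}.
\end{align*}
The last fraction is the sum of the $z_1^iz_2^j$ with $i+j=r+s-1$ and $i,j\ge s$.
\end{proof}

This is \cite[Thm.~6.16]{KPR}, with the indices shifted by one.

\subsection{Irreducibility}
The weight is called reducible if $TW_\pol(x)T^*$ is block diagonal, with a fixed non-trivial block structure, for a constant invertible $T$ and all $x\in\phi(U)$.

\begin{theorem}\label{thm:irr}
Let $k=1$ and $n\ge2$. The only constant matrices $Y$ with $YW_\pol=W_\pol Y^*$ on $\phi(U)$ are the real scalars. Consequently the weight is irreducible and its commutant consists of scalars.
\end{theorem}

\begin{proof}
After replacing $Y$ by $RYR^{-1}$ we have $YB=BY^*$. As the $\phi_i$ are algebraically independent, this holds for each coefficient of $B$ as a polynomial in $e_1,\dots,e_n$. In the proof of Theorem \ref{thm:weight}, the constant term comes from $(r,s)=(m,0)$ and equals $mI$. Hence $Y=Y^*$.

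The coefficient $Z$ of the monomial $e_1$ comes from $(r,s)=(1,0)$ and $(m,1)$. On the standard basis it is the weighted cyclic shift
\[
Z\epsilon_0=\epsilon_n,\qquad Z\epsilon_j=n\,\epsilon_{j-1}\quad(1\le j\le n).
\]
The self-adjoint matrix $Y$ commutes with $Z$, hence with $Z^*Z=\diag(1,n^2,\dots,n^2)$. Since $n\ge2$, the vector $\epsilon_0$ is an eigenvector of $Y$. It is cyclic for $Z$, so $Y$ is a real scalar.

If $TW_\pol T^*$ were block diagonal and $\Pi$ were the projection on a block, then $Y=T^{-1}\Pi T$ would be a non-scalar solution. Finally, the commutant is spanned by its self-adjoint elements, and these are solutions.
\end{proof}

\section{Differential properties}

Let $(X_r)$ be an orthonormal basis of $\mathfrak{sl}_m(\bbC)$ for the trace form. The Casimir elements of the two factors are $\Omega_L=\sum(X_r,0)^2$ and $\Omega_R=\sum(0,X_r)^2$. By Theorem \ref{thm:diff} they give commuting operators of order at most two. These are symmetric for the weight, since they have real eigenvalues on an orthogonal basis.

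\begin{proposition}
For $k\ge1$ the operator $\widetilde\Omega_L-\widetilde\Omega_R$ has order exactly one.
\end{proposition}

\begin{proof}
We have $\Omega_L-\Omega_R=\sum(X_r,-X_r)(X_r,X_r)$. The element $(X_r,X_r)\in\lah$ acts on $F\in E^\mu$ by $F\mapsto F\pi(X_r)$. So the difference has order at most one on $E^\mu$, and Theorem \ref{thm:diff} applies.

If the order were zero, the operator would be a constant matrix by the same theorem, and it would have finitely many eigenvalues. Its eigenvalue for the pair $(\nu,\lambda)$ is the inner product $\langle\nu-\lambda,\nu+\lambda+2\rho\rangle$ of $\mathfrak{sl}_m$-weights, where $\rho$ is half the sum of the positive roots. This is unbounded along $\nu=(k+s)\omega_1$, $\lambda=s\omega_1$, $s\in\bbN_0$.
\end{proof}

\section{Examples}

For $n=2$ and $k=1$ we have $e_i=3x_i$ for $i=1,2$, and Theorem \ref{thm:weight} gives
\[
B=\begin{pmatrix}3&2e_1&e_2\\2e_2&3+e_1e_2&2e_1\\e_1&2e_2&3\end{pmatrix},\qquad R=\diag(1,2,1).
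\]
This agrees with the matrix $W_\pol$ in \cite[\S8.1]{KPR}.

The first case with $C\ne I$ is $n=k=2$. For $\lambda=\emptyset,(1),(1,1),(2),(2,1),(2,2)$ the right-hand side of \eqref{eq:symbol} equals
\[
u_0^2,\qquad\tfrac12u_0u_1,\qquad u_0u_2,\qquad\tfrac13(u_1^2-u_0u_2),\qquad\tfrac12u_1u_2,\qquad u_2^2 .
\]
Thus $C$ differs from the identity only in column $(2)$, where $C_{(1,1),(2)}=\frac14$ and $C_{(2),(2)}=\frac34$.

\end{document}
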